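\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}}
\newcommand{\rp}{\mathbb{R}\mathrm{P}}
\newcommand{\hz}{\mathrm{HZ}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddc}{\dd\dd^c}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rmax}{\widetilde{\max}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{K\"ahler potentials and the Hofer--Zehnder capacity of disk tangent bundles of all three-dimensional lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the Hofer--Zehnder capacity and the Gromov width of the unit disk tangent bundle of every round lens space $L(p;q)$. The Hofer--Zehnder capacity is twice the smallest maximal displacement of a nontrivial deck transformation. For $L(p;1)$ this is $4\pi/p$, which corrects the value $2\pi$ published by Bimmermann and Maier. The two capacities differ exactly for $L(5;2)$ and $L(10;3)$. In each higher dimension the same formula holds for all but at most finitely many lens spaces. The upper bound follows from a result of Irie, and we construct the matching lower bounds.
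\end{abstract}

\section{Introduction}
A symplectic manifold $(M,\omega)$ can be measured by the balls it contains or by the Hamiltonian systems it carries. The \emph{Gromov width} $c_G(M)$ is the supremum of the numbers $\pi r^2$ for which the ball of radius $r$ embeds symplectically into $M$. The \emph{Hofer--Zehnder capacity} $c_{\hz}(M)$ is the supremum of $\max H$ over all admissible Hamiltonians \cite{HZ}. Here a smooth $H\geq 0$ is \emph{admissible} if it vanishes on a nonempty open set, equals $\max H$ outside a compact set, and has no nonconstant periodic orbit of period at most $1$. One always has $c_G\leq c_{\hz}$. The inequality can be strict even for convex domains, by the counterexample of Haim-Kislev and Ostrover to Viterbo's conjecture \cite{HO}.

For a Riemannian manifold $N$ let $D_1N=\{(x,v)\in TN: |v|<1\}$, with the canonical symplectic form $\dd\lambda$ transported by the metric. Its Hofer--Zehnder capacity has been computed for projective spaces \cite{B23}, flat tori \cite{BBZ}, symmetric R-spaces \cite{B25} and two-dimensional ellipsoids \cite{BS}. For lens spaces, Bimmermann and Maier \cite[Thm.~1.3]{BM} state that $c_{\hz}(D_1L(p;1))=2\pi$ for odd $p$. They conjecture the same value for $L(p;q)$ and for $L(p;1,\dots,1)$ \cite[Conj.~4.2, 4.3]{BM}. The statement is quoted again in \cite{BS}. Faisal and Li \cite{FL} have shown that the Gutt--Hutchings and Lagrangian capacities of $D_1L(p;q)$ are independent of $p$ and $q$. We show that the Hofer--Zehnder capacity depends on both, and we compute it.

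Let $n\geq2$, $p\geq 2$, and let $q_1,\dots,q_n$ be integers coprime to $p$. Let $\Gamma\subset T^n$ be generated by $\mathrm{diag}(e^{2\pi iq_1/p},\dots,e^{2\pi iq_n/p})$. We give
$$L=L(p;q_1,\dots,q_n)=S^{2n-1}/\Gamma$$
the metric of curvature one and write $L(p;q)=L(p;1,q)$. The space $L(p;-1)$ used in \cite{BM} is isometric to $L(p;1)$. For $g=\mathrm{diag}(e^{i\xi_1},\dots,e^{i\xi_n})$ with $|\xi_j|\leq\pi$ we have $\max_x d(x,gx)=\max_j|\xi_j|$. Put
$$\vartheta=\vartheta(L)=\min_{g\in\Gamma\setminus\{1\}}\ \max_{x\in S^{2n-1}}d(x,gx).$$

\begin{theorem}\label{main}
For all coprime integers $p\geq2$ and $q$,
$$c_{\hz}(D_1L(p;q))=2\vartheta=\frac{4\pi}{p}\min\big\{\max(|a|,|b|)\ :\ (a,b)\in\Z^2\setminus\{0\},\ b\equiv qa \bmod p\big\}.$$
The Gromov width has the same value, with exactly two exceptions up to isometry:
$$c_G(D_1L(5;2))=\tfrac{4\pi}{3}<\tfrac{8\pi}{5}=2\vartheta,\qquad c_G(D_1L(10;3))=\pi<\tfrac{6\pi}{5}=2\vartheta.$$
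\end{theorem}

\begin{theorem}\label{high}
Let $L=L(p;q_1,\dots,q_n)$ be a lens space of any dimension $2n-1\geq3$.
\begin{enumerate}
\item We have $\min\{2\vartheta,\pi\}\leq c_G(D_1L)\leq c_{\hz}(D_1L)\leq2\vartheta$. Both capacities equal $2\vartheta$ if $\vartheta\leq\pi/2$, and in particular if $p\geq4^n$.
\item If $\{|q_1|,\dots,|q_n|\}=\{1,\dots,k\}$ and $2k<p$, then $c_{\hz}(D_1L)=2\vartheta=4\pi k/p$.
\item If $p\geq3$, then $c_G(D_1L)\leq4\pi/3$. If $p\geq4$ is even, then $c_G(D_1L)=\min\{2\vartheta,\pi\}$.
\end{enumerate}
\end{theorem}

Since $\vartheta<\pi$ for $p\geq3$, the theorem and the two conjectures of \cite{BM} quoted above fail for every $p\geq3$. Appendix \ref{B} exhibits the periodic orbit that the argument of \cite{BM} misses. Theorem \ref{main} gives the correct value in the first conjecture, and the case $k=1$ of Theorem \ref{high}(2) gives it in the second.

\begin{Corollary}
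In every dimension, $c_{\hz}(D_1L(p;1,\dots,1))=4\pi/p$ for all $p\geq3$.
\end{Corollary}

It was deduced in \cite{BM} that the analogue of Viterbo's inequality fails for disk bundles. This conclusion remains true, with different examples. With $m=2n-1$ one has $m!\,\mathrm{vol}(D_1L)=2(2\pi)^m/p$, so Theorem \ref{high}(2) yields the following.

\begin{Corollary}
For a prime $p\geq5$ and $L=L(p;1,2,\dots,\frac{p-1}2)$, which has dimension $m=p-2$,
$$\frac{c_{\hz}(D_1L)^m}{m!\,\mathrm{vol}(D_1L)}=\frac p2\Big(1-\frac1p\Big)^{p-2}.$$
This ratio is $32/25$ for $L(5;2)$ and tends to infinity with $p$.
\end{Corollary}

\noindent\textbf{Outline:}
Section \ref{lower} contains the lower bounds, which are the main contribution. For $\vartheta\leq\pi/2$ we embed a ball of almost optimal size. In dimension three this leaves six lens spaces, listed in Appendix \ref{A}. For four of them we obtain optimal balls from algebraic geometry. For the other two no ball is large enough, and we build admissible Hamiltonians from K\"ahler potentials. Section \ref{upper} contains the upper bounds. The inequality $c_{\hz}\leq2\vartheta$ is an application of a result of Irie \cite{Ir11}, and we claim no novelty for the method. Section \ref{further} says what remains open.

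\section{Lower bound: balls and K\"ahler potentials}\label{lower}

\noindent\textbf{Intro: The affine quadric}\\
Let $m=2n-1$ and extend the action of $\Gamma$ complex linearly to $\C^{m+1}=\R^{m+1}\otimes\C$. Write $z\cdot z=\sum z_j^2$. Let $X=\{z\cdot z=1\}$, let $Q\subset\cp^{m+1}$ be its closure, and let $Q_\infty=\{z\cdot z=0\}\subset\cp^m$. The real points of $X$ form $S^m$. We use $\dd^c=\frac i2(\bar\partial-\partial)$ and put $\Phi=\log(1+|z|^2)$, so that projective lines have area $2\pi$ for $\ddc\Phi$.

For $z=x+iy\in X$ we have $|x|^2=1+|y|^2$, $x\cdot y=0$ and $\dd^c|z|^2=-2y\cdot\dd x$. Hence the equivariant diffeomorphisms $X\to D_1S^m$ given by
$$z\mapsto\Big(\frac x{|x|},-\frac y{|x|}\Big)\qquad\text{and}\qquad z\mapsto\Big(\frac x{|x|},-\frac{2|x|y}{|z|^2}\Big)$$
pull $\lambda$ back to $\dd^c\Phi$ and to $\dd^c\log|z|^2$, respectively. This gives the well-known identifications
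\begin{equation}\label{ident}
D_1S^m\cong (X,\ddc\Phi)\subset Q,\qquad D_1\rp^m\cong(\cp^m\setminus Q_\infty,\ddc\log|z|^2).
\end{equation}

We abbreviate plurisubharmonic to psh. We write $\rmax$ for a regularized maximum. It is smooth, convex and nondecreasing, commutes with adding a constant to all entries, and ignores an entry lying below another by more than a prescribed small gap. If $v$ is invariant under a holomorphic $\R/2\pi\Z$-action with generator $\xi$, then $\dd^cv(\xi)$ is a Hamiltonian of the action for $\ddc v$. This holds up to the direction of time, which plays no role below.

\begin{Lemma}\label{kahler}
Let $\Psi$ be a continuous $\Gamma$-invariant psh function on $X$ with $\Psi\leq\Phi+\mathrm{const}$. Suppose that $\Psi$ is smooth and strictly psh near a compact invariant set $K$, and let $0<a<1$. Then there is an invariant K\"ahler form $\omega$ on $X$, equal to $a\,\ddc\Psi$ near $K$, with $(X/\Gamma,\omega)\cong D_1L$.
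\end{Lemma}
\begin{proof}
Take an invariant cutoff function $\chi$, equal to $1$ near $K$ and compactly supported in the region where $\Psi$ is smooth and strictly psh. For small $\eta\in(0,1-a)$ the function $a\Psi+\eta(1-\chi)\Phi$ is strictly psh on $X$. By Richberg's theorem \cite[Ch.~3]{CE} it can be replaced, with bounded error and without change near $K$, by a smooth strictly psh function $\Psi_1$. After averaging, $\Psi_1$ is invariant.

For large $C$, the function $\Psi_2=\rmax(\Psi_1,\Phi-C)$ equals $\Psi_1$ near $K$ and $\Phi-C$ outside a compact set. Put $\omega=\ddc\Psi_2$. The linear path from $\omega$ to $\ddc\Phi$ consists of K\"ahler forms, and $\dd^c(\Psi_2-\Phi)$ is invariant and compactly supported. Moser's argument and \eqref{ident} finish the proof.
\end{proof}

\begin{Corollary}\label{criterion}
Let $H$ be a continuous invariant function on $X$ and let $\alpha<\beta$ be such that $\{H<\alpha\}\neq\emptyset$ and $\{H\leq\beta\}$ is compact. Suppose that $H$ is smooth near $K=\{\alpha\leq H\leq\beta\}$ and that $\Psi$ is as in Lemma \ref{kahler}. If, with respect to $\ddc\Psi$, no nonconstant orbit of $H$ in $K$ satisfies $z(T)\in\Gamma z(0)$ with $0<T<2\pi$, then $c_{\hz}(D_1L)\geq2\pi(\beta-\alpha)$.
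\end{Corollary}
\begin{proof}
Let $f(\alpha)=0$ and $0\leq f'<2\pi a$, with $f'$ supported in $(\alpha,\beta)$. Then $f\circ H$ is admissible on $(X/\Gamma,\omega)$. Its maximum can be made arbitrarily close to $2\pi(\beta-\alpha)$.
\end{proof}

\noindent\textbf{Step 1: Balls from separation of variables}\\
We embed the product of a cube and a simplex-like polytope, in the manner of \cite{Tr,LMS,BBZ}. Related action coordinates on $D_1S^3$ appear in \cite{AVV}. Let $R=(0,\pi)\times(0,\infty)$, with coordinates $(s,a)$ and the standard area form.

\begin{Lemma}\label{model}
For every $\eps>0$ there is a $T^n$-equivariant symplectic embedding
$$T^*T^n\times R^{n-1}\to TS^{2n-1},\qquad(\theta,\mu,s,a)\mapsto(x,v),$$
with $|v|\leq\sum_j|\mu_j|+\sum_ka_k+\eps$. Here $T^n$ acts on the source by translating $\theta$.
\end{Lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Parametrize an open part of $S^{2n-1}$ by $(\cos t\cdot z',\sin t\cdot e^{i\theta})$, where $z'\in S^{2n-3}$ and $0<t<\pi/2$. Its tangent bundle is $Y\times T^*(0,\pi/2)$ with $Y=TS^{2n-3}\times T^*S^1$. If $v'$, $\mu$, $\sigma$ are the momenta of $z'$, $\theta$, $t$, then $|v|=E_{(|v'|,|\mu|)}(t,\sigma)$, where
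$$E_c(t,\sigma)=\Big(\sigma^2+\frac{c_1^2}{\cos^2t}+\frac{c_2^2}{\sin^2t}\Big)^{1/2}.$$

For $c\in(0,\infty)^2$ the function $E_c$ is proper. Its only critical point is its minimum $(t_c,0)$, with value $c_1+c_2$. Its flow is a reduction of the unit speed geodesic flow of $S^3$. Along a great circle $\sin^2t$ is a constant plus a sinusoid of period $\pi$, so all nonconstant orbits of $E_c$ have minimal period $\pi$. Time and energy, with time measured from $\{t=t_c,\ \sigma>0\}$, therefore give area preserving embeddings $\psi_c:R\to T^*(0,\pi/2)$. They depend smoothly on $c$ and satisfy $E_c(\psi_c(s,a))=c_1+c_2+a$.

Let $\psi(c,\xi)=\psi_c(\xi)$. On $(0,\infty)^2\times R$, the pullback of the area form by $\psi$ minus the area form of $R$ is closed and vanishes on each $\{c\}\times R$. Any primitive is exact along these slices. So this $2$-form equals $\sum_i\dd u_i\wedge\dd c_i$ for smooth functions $u_1,u_2$.

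On $Y$ put $f=(f_1,f_2)=(\sqrt{|v'|^2+\eps^2},\sqrt{\mu^2+\eps^2})$. These functions Poisson commute and have complete $T^n$-equivariant flows $\varphi_1,\varphi_2$. Consider
$$(y,\xi)\mapsto\big(\varphi_1^{-u_1}\varphi_2^{-u_2}(y),\ \psi_{f(y)}(\xi)\big),\qquad u_i=u_i(f(y),\xi).$$
With the convention $\omega(X_f,\cdot)=\dd f$, the first component pulls $\omega_Y$ back to $\omega_Y-\sum\dd u_i\wedge\dd f_i$. Hence the map is symplectic. It is injective because the flows preserve $f$, and it is equivariant. At the image point, $|v|\leq f_1+f_2+a\leq|v'|+|\mu|+a+2\eps$. Now apply the induction hypothesis to $TS^{2n-3}$ and rescale $\eps$.
\end{proof}

\begin{Proposition}\label{balls}
$c_G(D_1L)\geq\min\{2\vartheta,\pi\}$.
\end{Proposition}
\begin{proof}
Let $c<\min\{2\vartheta,\pi\}$. By \cite[Lem.~3.1.5]{Sch}, the disk $\{\pi|\zeta|^2<c\}$ has area preserving embeddings into $(0,\vartheta)\times\R$ and into $R$ whose second coordinates satisfy, respectively,
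$$|\mu|\leq\frac{\pi|\zeta|^2}{2\vartheta}+\eps,\qquad a\leq\frac{\pi|\zeta|^2}{\pi}+\eps.$$
Take the product of $n$ maps of the first kind and $n-1$ of the second, and compose with Lemma \ref{model}. For small $\eps$ the ball of capacity $c$ lands in $D_1S^{2n-1}$. By the definition of $\vartheta$, the cube $(0,\vartheta)^n\subset T^n$ is disjoint from its translates by $\Gamma\setminus\{1\}$. So the ball embeds into $D_1L$.
\end{proof}

\noindent\textbf{Step 2: Balls from Seshadri constants}\\
The next lemma is an equivariant affine version of the relation between balls and Seshadri constants, see \cite{MP} and \cite[\S5.1]{La}.

\begin{Lemma}\label{sesh}
Let $x\in X$ and $a>0$. Suppose that $\deg C\geq a\sum_{y\in\Gamma x}\mathrm{mult}_yC$ for every irreducible curve $C\subset Q$. Then $c_G(D_1L)\geq2\pi a$.
\end{Lemma}
\begin{proof}
On the blow-up of $Q$ along $\Gamma x$, with exceptional divisor $E$, the class $\mathcal O(1)-aE$ is nef. Hence $\mathcal O(1)-bE$ is ample for rational $0<b<a$. For a suitable $d$, its $d$-th multiple is generated by polynomials $P_k$ of degree at most $d$. We may take this family to be $\Gamma$-invariant. Then $u=\frac1d\log\sum|P_k|^2$ is invariant, psh, smooth off $\Gamma x$, and at most $\Phi+\mathrm{const}$. In a small coordinate ball centered at $x$ it equals $b\log|\zeta|^2+O(1)$.

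Fix $0<b'<b$. On this ball replace $u$ by $\max(u,\,b'\log(\tau+|\zeta|^2)-C_0)$, and transport this change to the translates of the ball. For large $C_0$ and all $\tau\in(0,1]$ the first entry is larger near the boundary. The second is larger on a ball $\{|\zeta|\leq r\}$ with $r$ independent of $\tau$. With the new form, this smaller ball is a standard ball of capacity $2\pi b'r^2/(\tau+r^2)$. Apply Lemma \ref{kahler} and let $\tau\to0$ and $b'\to a$.
\end{proof}

\begin{Proposition}\label{five}
For $L=L(2;1)$, $L(3;1)$, $L(5;2)$, $L(7;2)$, $L(11;3)$, the Gromov width of $D_1L$ is at least $2\pi$, $4\pi/3$, $4\pi/3$, $8\pi/7$, $12\pi/11$, respectively.
\end{Proposition}
\begin{proof}
Take $x=(r_1,r_2)\in S^3\subset\C^2$ with $r_1,r_2>0$. In the coordinates on $\R^4\otimes\C$ that extend $z_1,\bar z_1,z_2,\bar z_2$, the orbit $\Gamma x$ lies on the curve $C_0\subset Q$ parametrized by
\begin{equation}\label{curve}
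s\mapsto(r_1s,\ r_1s^{-1},\ r_2s^q,\ r_2s^{-q}).
\end{equation}
Let $C\subset Q$ be irreducible of degree $d$. Number the orbit points $y_1,\dots,y_p$ so that the multiplicities of $C$ satisfy $m_1\geq\dots\geq m_p$, and put $M=\sum m_j$.

\emph{The cases $p\leq7$.} Any $\min(p,5)$ orbit points are projectively independent. This is clear for $p\leq3$, and for $q=2$ the curve $C_0$ is a rational normal quartic. A line through two real points of $X$ does not lie in $Q$. Let $k\leq\min(p,4)$ be maximal such that the span of $y_1,\dots,y_k$ does not contain $C$. Then $k\geq2$, and a hyperplane containing this span but not $C$ gives $d\geq m_1+\dots+m_k$.

If $k=\min(p,4)$, this implies $d\geq\min(1,4/p)M$. Otherwise $p\geq 3$ and $C$ lies in the span of $y_1,\dots,y_{k+1}$, which contains no other orbit point. Then $d\geq\frac k{k+1}M\geq\frac23M$. So Lemma \ref{sesh} applies with $a=1,\frac23,\frac23,\frac47$.

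\emph{The case $L(11;3)$.} We prove $6M\leq11d$. For $C=C_0$ we have $d=6$ and $M=11$, so let $C\neq C_0$. The double cover $\varpi:Q\to\cp^3$ that extends $z\mapsto[z]$ is unramified on $X$. It maps $C_0$ onto a twisted cubic $\Theta$, and $\varpi^{-1}(\Theta)=C_0$ because $C_0$ is invariant under $z\mapsto-z$. The points $\varpi(y_j)$ are distinct. Let $S$ be the quadric cone over $\Theta$ with vertex $\varpi(y_1)$.

If $\varpi(C)\not\subset S$, then B\'ezout's theorem gives $2d\geq M+m_1\geq\frac{12}{11}M$, as required.

Suppose that $\varpi(C)\subset S$. Blow up the vertex, and let $h$ be the hyperplane class and $e$ the exceptional curve, so that $h^2=2$, $e^2=-2$ and $h\cdot e=0$. The cycle $\varpi_*C$ has degree $d$ and multiplicity $m'\geq m_1$ at the vertex. Its strict transform has class $\frac12(dh-m'e)$, and that of $\Theta$ has class $\frac12(3h-e)$. Intersecting them gives $M-m_1\leq\frac12(3d-m')$, hence $M\leq\frac12(3d+m_1)$.

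If $C$ is not contained in the tangent hyperplane $\{z\cdot y_1=1\}$ of $Q$, then $2m_1\leq d$, and so $M\leq\frac74d<\frac{11}6d$. If it is contained in it, then $M=m_1\leq d$, since this hyperplane contains no other point of $S^3$.
\end{proof}

\noindent\textbf{Step 3: An admissible Hamiltonian from a hyperplane}\\
We now go beyond the Gromov width. Closed orbits in $X$ will be controlled by Wirtinger's inequality, as in the classical period estimate for convex Hamiltonians \cite{CW}. Orbits that close up only in $X/\Gamma$ will be excluded by approximate integrals of motion.

\begin{Proposition}\label{hyper}
Suppose that an affine function $f$ on $\C^{m+1}$ with $f(0)=1$ vanishes at $\nu$ points of an orbit $\Gamma x\subset X$. Then $c_{\hz}(D_1L)\geq2\pi\nu/p$.
\end{Proposition}
\begin{proof}
Fix a small $\delta>0$. Let $\eps>0$ be small and $\tau=e^{-1/\eps^2}$. The symbol $o(1)$ refers to $\eps\to0$.

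\emph{A metric on $\C$.} For $\zeta=e^{u/2+i\theta}$ put
$$P=\tfrac1p(\tau+|\zeta|^2)^\eps,\qquad y=\frac{|\zeta|^2}{\tau+|\zeta|^2},\qquad\mu=\frac{\dd(P/\eps)}{\dd u}=Py,\qquad w=\frac{\dd\mu}{\dd u}=Py\big(1-(1-\eps)y\big).$$
The K\"ahler form $\ddc(P/\eps)$ has metric $2w(\frac14\dd u^2+\dd\theta^2)$, and $\mu$ generates the rotation $\partial_\theta$. From $P(1-y)\leq\tau^\eps=e^{-1/\eps}$ we get
\begin{equation}\label{small}
0\leq P-\mu\leq e^{-1/\eps},\qquad w\leq\eps\mu+e^{-1/\eps}.
\end{equation}
Moreover,
$$\frac{\dd\log w}{\dd u}=(\eps y+1-y)-\frac{(1-\eps)y(1-y)}{1-(1-\eps)y}\in[-1,1],$$
since both terms lie in $[0,1]$. It follows that the smooth map $\kappa(\zeta)=\sqrt{2w}\,e^{i\theta}$ is $1$-Lipschitz from this metric to the Euclidean plane. It pulls the Euclidean form $\dd^c|\cdot|^2$ back to $2w\,\dd\theta=\langle\partial_\theta,\cdot\rangle$.

\emph{The Hamiltonian.} Let $f_1,\dots,f_N$ be the list of all functions $f\circ g$ and $\tau z_k\circ g$, where $g\in\Gamma$ and $z_k$ runs through the coordinates. They embed $X$ as a closed complex submanifold of $\C^N$, which we equip with the product metric. Put
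$$\Psi_0=\frac1\eps\sum_jP(f_j),\qquad H=\sum_j\mu(f_j).$$
Both functions are invariant, $H$ is proper, and $H(x)=1-\nu/p+o(1)$.

The function $\log\Psi_0$ is psh and at most $\eps\Phi+\mathrm{const}$. Let $\chi(t)=e^t$ for $e^t\leq1/\eps$, and continue $\chi$ linearly with slope $1/\eps$. Then $\Psi=\chi(\log\Psi_0)$ is psh and at most $\Phi+\mathrm{const}$. By \eqref{small} it equals $\Psi_0$ near $\{H\leq1-\delta\}$. There $X_H$ is the orthogonal projection to $TX$ of $\xi=\sum_j\partial_{\theta_j}$, up to sign. So every orbit satisfies
$$|\dot z|^2=|\langle\xi,\dot z\rangle|\leq|\xi|^2=2\sum_jw(f_j),$$
and the sign of $\langle\xi,\dot z\rangle$ does not change along it.

\emph{Closed orbits.} Let $z$ be a nonconstant $T$-periodic orbit and let $\gamma=(\kappa(f_j(z)))_j$, a loop in Euclidean $\C^N$. By Wirtinger's inequality,
$$\int_0^T|\dot z|^2\,\dd t=\Big|\int_\gamma\dd^c|\cdot|^2\Big|\leq\frac T{2\pi}\int_0^T|\dot\gamma|^2\,\dd t\leq\frac T{2\pi}\int_0^T|\dot z|^2\,\dd t.$$
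Hence $T\geq2\pi$.

\emph{Orbits closing up in the quotient.} Suppose that an orbit in $\{H\leq1-\delta\}$ joins $z$ to $hz$ in time less than $2\pi$, where $h\in\Gamma\setminus\{1\}$. By \eqref{small},
$$\Big|\frac{\dd}{\dd t}\mu(f_j)\Big|\leq2\sum_iw(f_i)=o(1)$$
uniformly along the orbit. Thus $\mu(f(ghz))=\mu(f(gz))+o(1)$ for all $g\in\Gamma$. So the values $\mu(f(gz))$ differ by $o(1)$ on each coset of $\langle h\rangle$.

As $h$ has no eigenvalue $1$, the mean of $f(gz)$ over such a coset is $f(0)=1$. Each coset therefore contains some $g$ with $|f(gz)|\geq1$, and for this $g$ we have $\mu(f(gz))\geq1/p-o(1)$. The same bound then holds for all $g\in\Gamma$. This gives $H(z)\geq1-o(1)$, a contradiction for small $\eps$.

Now apply Corollary \ref{criterion} with $\alpha=1-\nu/p+\delta$ and $\beta=1-\delta$, and let $\delta\to0$.
\end{proof}

\begin{Corollary}\label{consecutive}
If $\{|q_1|,\dots,|q_n|\}=\{1,\dots,k\}$ and $2k<p$, then $c_{\hz}(D_1L)\geq4\pi k/p$.
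\end{Corollary}
\begin{proof}
Take $x\in S^{2n-1}\subset\C^n$ with all coordinates nonzero, and put $x(s)=(e^{iq_js}x_j)_j$. Every trigonometric polynomial of degree at most $k$ has the form $f(x(s))$ with $f$ affine. Choose
$$f(x(s))=\prod_{l=1}^{2k}\sin\Big(\frac s2-\frac{\pi l}p\Big).$$
Then $f$ vanishes at $2k$ points of $\Gamma x$ and is positive at the others. Its mean over the orbit is $f(0)$, so $f(0)>0$. Apply Proposition \ref{hyper} to $f/f(0)$.
\end{proof}

\noindent\textbf{Step 4: An admissible Hamiltonian for $L(10;3)$}\\
Here $-1\in\Gamma$, so a hyperplane missing the origin contains at most half of an orbit, and Step 3 gives no more than $\pi$. We work instead in $\cp^3$ and concentrate the symplectic form near ten lines.

\begin{Proposition}\label{ten}
$c_{\hz}(D_1L(10;3))\geq6\pi/5$.
\end{Proposition}
\begin{proof}
Write $\Gamma=\{\pm1\}\times\Gamma'$ with $\Gamma'\cong\Z_5$, so that $X/\Gamma=(\cp^3\setminus Q_\infty)/\Gamma'$. Let $x_1,\dots,x_5\in S^3$ be the $\Gamma'$-orbit of a point $(r_1,r_2)$ with $r_1,r_2>0$. By \eqref{curve} their images are five points of a twisted cubic in $\cp^3$, so no four are coplanar. Let $\Sigma$ be the union of the ten lines joining them. These lines meet only at the $x_i$.

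The group $\Gamma'$ permutes the points freely and the lines freely. We make every choice below for one point or line in each orbit and transport it by $\Gamma'$. Fix a small $\delta>0$ and put
$$b=\tfrac25-\delta,\qquad r=\tfrac15-\delta.$$

A \emph{potential of degree $e$} is a psh function $v$ on the cone over an open set of $\cp^3$, or of a line, with $v(\tau z)=v(z)+e\log|\tau|^2$. The form $\ddc v$ descends to that open set. Near $x_i$ we use the chart $\zeta\mapsto[x_i+\zeta]$, $\zeta\in x_i^\perp$, and write $v(\zeta)$ for $v(x_i+\zeta)$.

For a line $\ell=\mathrm P(V)$ joining $x_i$ and $x_j$, write $z=y+w$ with $y\in V$ and $w\in V^\perp$, and put $\pr(z)=[y]\in\ell$. In the chart at $x_i$ we have $\zeta=\zeta_\ell+w$ and $y=x_i+\zeta_\ell$. We give $\ell$ the form $\Omega=\ddc\log|y|^2$, of area $2\pi$.

\medskip\noindent\emph{(a) Two functions on each line.} There is a smooth function $F_\ell:\ell\to[0,b+r]$ with the following properties.
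\begin{enumerate}
\item[(i)] It equals $|\zeta_\ell|^2/(1+|\zeta_\ell|^2)$ near $x_i$ and near $x_j$.
\item[(ii)] It equals $b+r$ near $\ell\cap Q_\infty$.
\item[(iii)] It is at least $b$ at all critical points other than $x_i,x_j$.
\item[(iv)] Its nonconstant periodic orbits have period at least $2\pi$.
\end{enumerate}
Indeed, since $2b+r<1$, we can choose three disjoint disks of areas slightly larger than $2\pi b$, $2\pi b$ and $2\pi r$, containing $x_i$, $x_j$ and $\ell\cap Q_\infty$, respectively. Identify them symplectically with round disks. Do this in the standard way near $x_i$ and $x_j$, and so that $\ell\cap Q_\infty$ is close to the center of the third disk. Let $F_\ell$ be radial on the disks and equal to $b$ outside. Let it rise from $0$ to $b$ on the first two and fall from $b+r$ to $b$ on the third, with slope at most $1$ in absolute value as a function of area$/2\pi$.

There is also a potential $\kappa_\ell$ of degree $1-r$ on $\ell$, smooth off $x_i,x_j$ and equal to $b\log|\zeta_\ell|^2+\mathrm{const}$ near each of them. To find it, start with $\frac{1-r}2\log|\alpha_i\alpha_j|^2$, where $\alpha_i,\alpha_j$ are linear forms on $V$ vanishing at $x_i,x_j$. Since $\frac{1-r}2>b$, it suffices to take the regularized maximum with $b\log|\zeta_\ell|^2-\mathrm{const}$ near the two points.

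\medskip\noindent\emph{(b) A regular potential near $\Sigma$.} Choose small round balls $B_i$ in the charts, and put
$$T_\ell=\big\{|w|<\eps\min\big(\mathrm{dist}(y,\C x_i),\mathrm{dist}(y,\C x_j)\big)\big\}$$
with $\eps$ small. We arrange that the $B_i$ are pairwise disjoint and miss $Q_\infty$, that the $T_\ell$ are pairwise disjoint, and that $B_i$ meets $T_\ell$ only if $x_i\in\ell$. In that case $B_i\cap T_\ell$ is cut out by the cone $|w|<\eps|\zeta_\ell|$, and we arrange that the local formulas in (a) hold on it.

On $B_i$ define $\nu_i$ by $\log\nu_i=\rmax_\ell\log|\zeta_\ell|^2$, where $\ell$ runs through the four lines containing $x_i$. Then $\nu_i$ is smooth and positive off $0$, and $\nu_i(\tau\zeta)=|\tau|^2\nu_i(\zeta)$. For small $\eps$ and a small regularization gap, $\nu_i=|\zeta_\ell|^2$ on $B_i\cap T_\ell$. So the formulas
$$v_1=\log(1+\nu_i),\quad F=\frac{\nu_i}{1+\nu_i}\quad\text{on }B_i,\qquad\qquad v_1=\log|y|^2,\quad F=F_\ell\circ\pr\quad\text{on }T_\ell$$
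define a potential $v_1$ of degree $1$ and a function $F$. The balls are small enough that $F<b+r$ on them.

\medskip\noindent\emph{(c) A potential with poles along $\Sigma$.} The four lines through $x_i$ give four points in general position in $\mathrm P(x_i^\perp)$. They are the base locus of a pencil of conics, spanned by a pair $P_i=(P_i',P_i'')$ of quadratic forms on $x_i^\perp$. On $B_i$ put
$$k_i=\tfrac14\log|P_i|^2+\big(b+r-\tfrac12\big)\log|\zeta|^2+C_1,$$
and on $T_\ell$ put $k_\ell=r\log|w|^2+\kappa_\ell(y)$. Under $\zeta\mapsto\tau\zeta$ both functions increase by $(b+r)\log|\tau|^2$. Since $b+r>\frac12$, the form $\ddc k_i$ is positive transversally to the complex radial direction, away from the four lines.

Define $v_0$ on $B_i$ as $\rmax(k_i,k_\ell)$ in the four cones and as $k_i$ elsewhere. For large $C_1$ the entry $k_i$ dominates near the boundaries of the cones, so $v_0$ is psh. Since $r<\frac14$, the entry $k_\ell$ dominates in thinner cones. Let $T_\ell'\subset T_\ell$ be defined with a correspondingly smaller $\eps$, and put $v_0=k_\ell$ on $T_\ell'$. Then $v_0$ is a potential of degree $1$ on the neighborhood $N=\bigcup B_i\cup\bigcup T'_\ell$ of $\Sigma$, smooth off $\Sigma$.

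To extend it, regard the $P_i$ as forms on $\C^4$ by orthogonal projection, and put
$$u=\tfrac1{10}\sum_{i=1}^5\log|P_i|^2.$$
This is a potential of degree $1$ on $\cp^3$, smooth off $\Sigma$. Near $x_i$ let $e\leq|\zeta|$ be the distance from $\zeta$ to the four lines. Then $|P_i|=O(|\zeta|e)$. For $j\neq i$ the pair $P_j$ vanishes on the line $x_ix_j$. So $|P_j|=O(e)$ for one such $j$, and $|P_j|=O(|\zeta|)$ for the other three. Hence
$$u\leq\tfrac25\log|\zeta|^2+\tfrac15\log e^2+O(1),\qquad v_0=b\log|\zeta|^2+r\log e^2+O(1).$$
Near the other points of $\Sigma$ we have $u\leq\frac15\log|w|^2+O(1)$ and $v_0=r\log|w|^2+O(1)$. Thus $u-v_0\to-\infty$ along $\Sigma$.

Take a compact invariant neighborhood of $\Sigma$ in $N$. Put $v_2=\max(v_0,u+C_2)$ on it and $v_2=u+C_2$ outside. For large $C_2$ this is an invariant potential of degree $1$ on $\cp^3$. It is continuous off $\Sigma$ and equals $v_0$ near $\Sigma$.

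\medskip\noindent\emph{(d) The symplectic form and the Hamiltonian.} Choose a smooth convex function $\phi$ with $\phi(t)=e^{t/r}$ for $t\ll0$, $\phi''>0$ on $(-\infty,0)$, and $\phi'=1$ on $[0,\infty)$. Put
$$h=v_0-v_1+C,\qquad W=\{z\in N:h(z)<0\}.$$
For large $C$, the set $W$ is an arbitrarily small neighborhood of $\Sigma$. We take $C$ so large that $v_2=v_0$ near $\overline W$ and, using (ii), that $F=b+r$ near $\overline W\cap Q_\infty$. On $W$ define
$$\Psi=v_1+\phi(h),\qquad s=1-\phi'(h),\qquad H=sF+(1-s)(b+r).$$
Outside $W$ put $\Psi=v_2+C+\phi(0)$ and $H=b+r$.

On $W$, the function $\Psi$ is a convex nondecreasing function of $(v_0,v_1)$. So $\Psi$ is a continuous invariant potential of degree $1$ on $\cp^3$. The function $H$ is continuous and invariant, vanishes exactly at the $x_i$, and equals $b+r$ near $Q_\infty$.

We claim that $\omega=\ddc\Psi$ is smooth and K\"ahler on $W\setminus\{x_1,\dots,x_5\}$. Near a point of $\ell\setminus\{x_i,x_j\}$ we have $\Psi=\log|y|^2+a(y)|w|^2$ with $a$ smooth and positive. So $\Psi$ and $H$ are smooth there, and $\omega>0$ at that point. Off $\Sigma$ we have $0<s<1$ and
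\begin{equation}\label{form}
\omega=s\,\ddc v_1+(1-s)\,\ddc v_0+\phi''(h)\,\dd h\wedge\dd^ch,
\end{equation}
and a null vector is null for each summand. There are two cases.
\begin{itemize}
\item If $k_i$ enters $v_0$ with positive weight, the null vector is a multiple of $\zeta\partial_\zeta$. But $\partial h(\zeta\partial_\zeta)=b+r-F\neq0$.
\item Otherwise the point lies in some $T_\ell$, and there $\dd v_0=\dd k_\ell$ and $\ddc v_0\geq\ddc k_\ell$. The null vector is then tangent to the fibers of both $\pr$ and $[w]$, so it is a multiple of $w\partial_w$. But $\partial h(w\partial_w)=r\neq0$.
\end{itemize}
This proves the claim.

\medskip\noindent\emph{(e) The orbits in $\{0<H<b+r\}\subset W$.} On $B_i\cap W$ the function $\Psi$ is invariant under $\zeta\mapsto e^{it}\zeta$. The Hamiltonian of this action is $sF+(1-s)(b+r)=H$. So an orbit that meets $B_i$ stays in $B_i$ and has minimal period $2\pi$.

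Every other orbit stays in a single $T_\ell'$. There $\Psi$ and $F$ are invariant under $w\mapsto e^{it}w$, which has Hamiltonian $\rho=r(1-s)$. Thus $\rho$ and $F$ Poisson commute, and
$$H=(b+r)-\Big(1-\frac\rho r\Big)(b+r-F),\qquad X_H=\frac{b+r-F}r\,X_\rho+s\,X_F.$$
In particular $\rho$ and $F$ are conserved.

Since $\pr$ is a holomorphic submersion onto a curve, $\dd\pr(X_F)=\|\dd\pr\|^2X_{F_\ell}$. By \eqref{form} and continuity we have $\omega\geq s\,\pr^*\Omega$, so $0<s\|\dd\pr\|^2\leq1$. Also $\dd\pr(X_\rho)=0$. The projected orbit therefore follows an orbit of $F_\ell$, at a positive speed no greater than that of $X_{F_\ell}$.

If the projected orbit is nonconstant, a period of the original orbit is at least $2\pi$ by (iv). If it is constant, then $F\geq b$ by (iii). The orbit is then a rotation of $w$ with angular velocity $(b+r-F)/r\leq1$, so it is constant or has period at least $2\pi$.

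Finally, $\Gamma'$ permutes the disjoint sets $B_i$ freely, and likewise the $T_\ell'$. So no orbit joins a point to its image under a nontrivial element of $\Gamma'$. Pull $H$ back to $X$, restrict $\Psi$ to $X\subset\C^4$, and apply Corollary \ref{criterion} with $\alpha=\delta$ and $\beta=b+r-\delta$. Letting $\delta\to0$ gives the proposition.
\end{proof}

\section{Upper bound: circle actions and rational curves}\label{upper}

Irie \cite[Cor.~1.3]{Ir11} proved the following statement; see also \cite{Ir14}. If a closed connected Riemannian manifold $N$ has a smooth circle action whose orbits are noncontractible and have length at most $l$, then $c_{\hz}(D_1N)\leq2l$. Because the consequence for lens spaces contradicts a published theorem, we recall his argument in our case.

\begin{Proposition}\label{irie}
$c_{\hz}(D_1L)\leq2\vartheta$.
\end{Proposition}
\begin{proof}
Choose $g=\mathrm{diag}(e^{i\xi_j})\in\Gamma\setminus\{1\}$ with $\max|\xi_j|=\vartheta$. The maps $\mathrm{diag}(e^{it\xi_j})$ define an isometric $\R/\Z$-action on $L$. Its orbits represent $g\in\pi_1(L)$, and its generator $Z$ satisfies $|Z|\leq\vartheta$. Put $F(x,v)=\chi(|v|)\langle v,Z(x)\rangle$, where $0\leq\chi\leq1$, $\chi=1$ on $[0,1]$, and $\chi=0$ on $[1+\eps,\infty)$. The flow of $F$ preserves $|v|$ and is the lifted circle action on $D_1L$.

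We use the action selector $\sigma$ of \cite{FS} for compactly supported Hamiltonians on $TL$, with the conventions of \cite[\S2.1]{Ir11}. It is $C^0$-continuous, and $\sigma(G)$ lies in the action spectrum of the contractible $1$-periodic orbits of $G$, which is nowhere dense. For autonomous $F$ one has $\sigma(F)\leq-\min F$ and $\sigma(G\#F)\leq\sigma(G)-\min F$, where $G\#F$ generates $\varphi_G^t\varphi_F^t$. If $H$ is admissible on $D_1L$ and $K=H-\max H$, then $\sigma(K)=\max H$.

Let $0\leq s\leq1$. A $1$-periodic orbit of $(sK)\#F$ in $D_1L$ starts at a fixed point of $\varphi^1_{sK}$. By admissibility this is a rest point of $sK$. The orbit is therefore homotopic to an orbit of the circle action, and it is not contractible. Outside $D_1L$ the function $K$ vanishes. So the spectrum of $(sK)\#F$ does not depend on $s$, and $\sigma(K\#F)=\sigma(F)$. Hence
$$\max H=\sigma\big(K\#F\#(-F)\big)\leq\sigma(F)+\max F\leq\max F-\min F\leq2(1+\eps)\vartheta.\qedhere$$
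\end{proof}

The remaining bounds are instances of Gromov's packing obstruction \cite{Gr}.

\begin{Proposition}\label{packing}
If $p\geq3$, then $c_G(D_1L)\leq4\pi/3$. If $p\geq4$ is even, then $c_G(D_1L)\leq\pi$.
\end{Proposition}
\begin{proof}
A ball of capacity $c$ in $D_1L$ lifts to $p$ disjoint balls in $D_1S^m\subset Q$. Exactly one conic in $Q$ passes through three general points, namely the plane section. Since $Q$ is homogeneous, the corresponding Gromov--Witten invariant is $1$ (see \cite{MS}). So for every compatible almost complex structure there is a connected holomorphic curve of area $4\pi$ through any three points. Take a structure that is standard on three of the balls, slightly shrunk, and take their centers as the points. Monotonicity of area gives $3c\leq4\pi$.

For even $p\geq4$ the ball lifts to at least two disjoint balls in $D_1\rp^m\subset\cp^m$, by \eqref{ident}. The same argument with the line through two points gives $2c\leq2\pi$.
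\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
The inequalities in (1) are Propositions \ref{balls} and \ref{irie}. The $p$ translates of $(0,\vartheta)^n$ in $T^n$ are disjoint, so
\begin{equation}\label{pigeon}
p\,\vartheta^n\leq(2\pi)^n.
\end{equation}
Hence $p\geq4^n$ implies $\vartheta\leq\pi/2$. In (2), the generator of $\Gamma$ shows that $\vartheta\leq2\pi k/p$, and we combine Corollary \ref{consecutive} with Proposition \ref{irie}. Part (3) follows from Propositions \ref{packing} and \ref{balls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The arithmetic expression for $2\vartheta$ restates its definition. If $\vartheta\leq\pi/2$, apply Theorem \ref{high}(1). Otherwise $L$ is one of the six spaces of Lemma \ref{list}.
\begin{itemize}
\item For $L(2;1)$, $L(3;1)$, $L(7;2)$ and $L(11;3)$, Propositions \ref{five} and \ref{irie} give $c_G=c_{\hz}=2\vartheta$. The first of these is $\rp^3$, whose Hofer--Zehnder capacity was known \cite{B23}.
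\item For $L(5;2)$, Theorem \ref{high}(2) gives $c_{\hz}=8\pi/5$. Propositions \ref{five} and \ref{packing} give $c_G=4\pi/3$.
\item For $L(10;3)$, Propositions \ref{ten} and \ref{irie} give $c_{\hz}=6\pi/5$. Theorem \ref{high}(3) gives $c_G=\pi$.\qedhere
\end{itemize}
\end{proof}

\section{Further directions}\label{further}
In each dimension $2n-1\geq5$, Theorem \ref{high} leaves finitely many lens spaces undecided. They all satisfy $p<4^n$ and $\vartheta>\pi/2$. For them we obtain $\pi\leq c_{\hz}(D_1L)\leq2\vartheta$, together with the lower bounds of Lemma \ref{sesh} and Proposition \ref{hyper}. We have not been able to close this gap in general. By Theorem \ref{high}(3), balls cannot close it once $p\geq3$ and $\vartheta>2\pi/3$.

\begin{Question}
Is $c_{\hz}(D_1L)=2\vartheta(L)$ for every lens space of dimension at least five?
\end{Question}

The number $\vartheta$ makes sense for any nontrivial finite group $\Gamma$ of isometries acting freely on an odd-dimensional sphere. The upper bound $2\vartheta$ persists, since admissible Hamiltonians lift to the cover defined by a cyclic subgroup. The proof of Proposition \ref{hyper} also applies without change, with $p=|\Gamma|$.

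\begin{Question}
For which non-cyclic spherical space forms is the Hofer--Zehnder capacity of the unit disk bundle equal to $2\vartheta$?
\end{Question}

\appendix
\section{Three-dimensional lens spaces with $\vartheta>\pi/2$}\label{A}

\begin{Lemma}\label{list}
Up to isometry, the spaces $L(p;q)$ with $\vartheta>\pi/2$ are the following.
$$\begin{array}{c|cccccc}
(p;q)&(2;1)&(3;1)&(5;2)&(7;2)&(10;3)&(11;3)\\ \hline
2\vartheta&2\pi&4\pi/3&8\pi/5&8\pi/7&6\pi/5&12\pi/11
\end{array}$$
\end{Lemma}
\begin{proof}
Replacing $q$ by $\pm q^{\pm1}$ modulo $p$ does not change the isometry type. Write $\vartheta=2\pi k/p$ with $k\in\Z$. By \eqref{pigeon} and the hypothesis, $k^2\leq p<4k$, so $k\leq3$.

We have $k=1$ exactly when $q\equiv\pm1$, and then $p\leq3$. If $k=2$, then $4\leq p\leq7$ and $q\not\equiv\pm1$, which leaves $(5;2)$ and $(7;2)$. If $k=3$, then $9\leq p\leq11$ and $q^{\pm1}\not\equiv\pm1,\pm2$, which leaves $(10;3)$ and $(11;3)$. In each case the stated value of $k$ is read off from the pairs $(a,qa\bmod p)$ with $a\leq3$.
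\end{proof}

\section{The short orbit of the magnetic billiard}\label{B}
We use the notation of \cite{BM}. The lower bound there rests on the Hamiltonian $E+V_\eps$ on $(TL(p;1),\dd\lambda-\eps\pi^*\dd\alpha)$. Here $E=\frac12|v|^2$, and $V_\eps\geq0$ is a function of the distance to a Hopf link that blows up along the link and vanishes away from it. Corollary 2.10 of \cite{BM} asserts that, for fixed $c>0$, all periodic orbits of energy $c^2/2$ have period at least $2\pi/c-o(1)$ as $\eps\to0$.

However, the system is invariant under $x\mapsto e^{tj}x$, where $j=\mathrm{diag}(i,-i)$. The Hamiltonian of this symmetry is $J=\langle v,jx\rangle+O(\eps)$. On the compact level set $\{E+V_\eps=c^2/2\}$ the function $J$ attains a maximum $c+O(\eps)$. At a maximum point $|v|\geq c-O(\eps)$, so the level set is regular there. By the Lagrange multiplier rule, the Hamiltonian vector fields of $J$ and $E+V_\eps$ are proportional at this point.

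The trajectory through it is therefore an orbit of the symmetry, traversed with speed $|v|$. In $L(p;1)$ it closes up after time
$$\frac{2\pi}{p|v|}=\frac{2\pi}{pc}+O(\eps).$$
This contradicts the assertion for $p\geq3$. The upper bound $2\pi$ in \cite{BM} is not affected.

\end{document}
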